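\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newenvironment{psmallmatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[The Asai--Kaneko--Ninomiya identity for $X_0(N)$]{A short proof of the Asai--Kaneko--Ninomiya identity for $X_0(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
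Bringmann, Kane, L\"obrich, Ono, and Rolen showed that the values $j_{N,n}(z)$ of Niebur's Poincar\'e series are the coefficients of a weight 2 polar harmonic Maass form on $\Gamma_0(N)$, and they determined the growth of these values in $n$. We give a short proof of their theorem, including the two analytic continuations on which its statement depends. It uses no Kloosterman sums, no Poisson summation, and no spectral expansions. One clause of the theorem, for $n\mid N$, needs an additional hypothesis, which we determine exactly.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Write $\tau=u+iv$ and $z=x+iy$ for points of $\HH$, and put $e(w):=e^{2\pi iw}$ and $\Theta:=\frac1{2\pi i}\frac{\partial}{\partial\tau}$. Let $j(\tau)=e(-\tau)+744+\cdots$ be the modular invariant, and let $j_n$ be the polynomial in $j$ with $j_n(\tau)=e(-n\tau)+O(e(\tau))$. Asai, Kaneko, and Ninomiya \cite{AKN} proved that
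$$
\sum_{n=0}^\infty j_n(z)e(n\tau)=-\frac{\Theta j(\tau)}{j(\tau)-j(z)}.
$$
This is the logarithmic derivative of the Monster denominator formula, and Bruinier, Kohnen, and Ono \cite{BKO} used it to describe divisors of modular forms of level one.

Bringmann, Kane, L\"obrich, Ono, and Rolen \cite{BKLOR} extended the identity to every level by means of two Poincar\'e series. Let $\Gamma:=\Gamma_0(N)/\{\pm1\}$, and let $\Gamma_\infty$ be its subgroup of translations. For $\re(s)>0$ and $n\in\N$, define
\begin{align}
P_{N,s}(\tau,z)&:=\sum_{M=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\Gamma_0(N)}
\frac{y^{1+s}\,(c\tau+d)^{-2}|c\tau+d|^{-2s}}{(M\tau-z)(M\tau-\overline z)|M\tau-\overline z|^{2s}}\qquad(\tau\notin\Gamma z),\label{Pdef}\\
j_{N,n,s}(z)&:=\sum_{M\in\Gamma_\infty\backslash\Gamma}f_s(n\,Mz),\qquad
f_s(z):=2\pi\sqrt y\,I_{s+\frac12}(2\pi y)\,e(-x),\label{jdef}
\end{align}
where $I_\nu$ is the modified Bessel function. The second series is Niebur's \cite{Niebur}; in \cite{BKLOR} it is written $2\pi\sqrt nF_{N,-n,1+s}(z)$. We shall show that both series continue analytically to $s=0$. As in \cite{BKLOR}, we then set
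$$
H^*_{N,z}(\tau):=-\frac1{2\pi}P_{N,0}(\tau,z),\qquad j_{N,n}(z):=j_{N,n,0}(z).
$$

For $\lambda>0$, let $S_\lambda$ be the set of coprime pairs $(c,d)$, up to sign, with $N\mid c$ and $|cz+d|^2=\lambda$. For such a pair choose $a,b\in\Z$ with $ad-bc=1$, and put $r_z(c,d):=ac|z|^2+(ad+bc)x+bd$. The following is Theorem~1.1 of \cite{BKLOR}, with a necessary correction in part (3).

\begin{theorem}\label{main}
Let $z\in\HH$. The function $H^*_{N,z}$ is a polar harmonic Maass form of weight $2$ on $\Gamma_0(N)$. It vanishes at every cusp, and its only singularity modulo $\Gamma_0(N)$ is a simple pole at $z$. In addition, the following statements hold.
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item For $v>\max\{y,1/y\}$,
$$
H^*_{N,z}(\tau)=\frac{3}{\pi[\SL_2(\Z):\Gamma_0(N)]\,v}+\sum_{n=1}^\infty j_{N,n}(z)e(n\tau).
$$
\item If $\gcd(n,N)=1$, then $j_{N,n}=j_{N,1}\,|\,T(n)$, where $T(n)$ is the normalized Hecke operator.
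\item If $n\mid N$ and every prime factor of $n$ divides $N/n$, then $j_{N,n}(z)=j_{N/n,1}(nz)$.
\item As $n\to\infty$,
$$
j_{N,n}(z)=\sum_{\lambda\le n}\ \sum_{(c,d)\in S_\lambda}e\left(-\frac n\lambda r_z(c,d)\right)e^{\frac{2\pi ny}{\lambda}}+O_z(n).
$$
\end{enumerate}
\end{theorem}

Part (3) is asserted in \cite{BKLOR} for all $n\mid N$. However, it is false in every case that we have left out.

\begin{proposition}\label{sharp}
If $n\mid N$ and some prime factor of $n$ does not divide $N/n$, then $j_{N,n}(z)-j_{N/n,1}(nz)$ is unbounded on $\HH$.
\end{proposition}

\noindent
{\it Three Remarks.}

\noindent
(1) The level $N$ is fixed, and implied constants may depend on it. The pairs $\pm(0,1)$ contribute a single term to part (4), as they do in the proof given in \cite{BKLOR}.

\smallskip\noindent
(2) For prime $n$, the distinction between $n\mid N/n$ and $n\nmid N/n$ already appears in the coset decompositions of Jeon, Kang, and Kim (see Section~2 of \cite{JKK}), who obtain Hecke relations at primes dividing the level.

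\smallskip\noindent
(3) We do not revisit Theorems~1.2 and 1.3 of \cite{BKLOR}, which let $z$ tend to a cusp and give the application to divisors.

\begin{example}
For $N=n=2$, the function $j_{1,1}(2z)=j(2z)-720$ involves only even powers of $q=e(z)$. On the other hand, Lemma~\ref{growth} shows that $j_{2,2}$ differs by a constant from
$$
\left(\frac{\eta(z)^{24}}{\eta(2z)^{24}}+24\right)^2=q^{-2}+552-4096q+\cdots.
$$
\end{example}

The proof in \cite{BKLOR} starts from Theorem~3.1 of Bringmann and Kane \cite{BK}. There $P_{N,s}$ is continued by splitting it into three series, applying Poisson summation twice, and estimating the resulting sums of Kloosterman sums. Part (1) is obtained by matching a double Fourier expansion with the one computed by Niebur, and part (4) uses Weil's bound. The expansions in $\tau$ at the other cusps were worked out by Singhal \cite{Singhal}. The work closest to ours is that of Bringmann, Jorgenson, and Smajlovi\'c \cite{BJS}. They prove, for general Fuchsian groups with a cusp, that the series in (1) defines a polar harmonic Maass form, by identifying it with a derivative of a regularized Green's function. Their argument draws on the continuation and the cuspidal behavior of the resolvent kernel, the Eisenstein series, and Niebur's series. Parts (2)--(4) are not among their main theorems.

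None of these results is used here. A first order identity, \eqref{key} below, writes $(4v)^sP_{N,s}$ as a series which converges at $s=0$ plus the derivative of a smooth invariant function. That function has a pole at $s=0$ with constant residue, so its derivative has no pole. The Fourier coefficients are then compared with \eqref{jdef} term by term, which continues Niebur's series and proves (1) in one step. Part (4) follows from Cauchy's theorem. Beyond elementary analysis, we quote only the self-adjointness of the Laplacian and interior elliptic regularity.

Several of the ideas are classical. Continuing a Poincar\'e series through a recursion in $s$ is Selberg's method \cite{Selberg}, and kernels like our $K_s$ are continued by spectral means in \cite{JPS,CJS}. Niebur's series occur as Fourier coefficients of the resolvent kernel in Fay's paper \cite{Fay}. Our proof of (4) combines the contour shift of Hardy and Ramanujan \cite{HR} with Hecke's argument for bounding the coefficients of a cusp form. Part (2) is the usual computation of a Hecke operator on a Poincar\'e series, and (3) uses the same substitution as \cite{BKLOR}.

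Section~\ref{polar} continues $P_{N,s}$ and establishes the modular properties of $H^*_{N,z}$. Section~\ref{coefficients} contains the proofs of (1)--(4). Section~\ref{necessity}, on which Theorem~\ref{main} does not depend, proves Proposition~\ref{sharp}.

\section{Polar harmonic Maass forms of weight 2}\label{polar}

Let $Y:=\Gamma\backslash\HH$, $d\mu:=v^{-2}du\,dv$, and $V:=\mu(Y)=\frac\pi3[\SL_2(\Z):\Gamma_0(N)]$. For $L=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\SL_2(\R)$, write $(F|_2L)(\tau):=(c\tau+d)^{-2}F(L\tau)$. We normalize the lowering operator as $D:=8\pi iv^2\frac{\partial}{\partial\overline\tau}$, so that
$$
D(F|_2L)=(DF)\circ L,\qquad D(1/v)=4\pi.
$$
The hyperbolic Laplacians of weights $0$ and $2$ are $\Delta_0=-D\Theta$ and $\Delta_2=-\Theta D$. A {\it polar harmonic Maass form} of weight $2$ is invariant under $|_2M$ for $M\in\Gamma_0(N)$, is real analytic and annihilated by $\Delta_2$ outside a discrete set of poles, and has at most linear exponential growth at the cusps.

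\subsection{Two kernels}

With $\dist$ the hyperbolic distance, put
\begin{align*}
t(\tau,z)&:=\frac{4vy}{|\tau-\overline z|^2}=1-\left|\frac{\tau-z}{\tau-\overline z}\right|^2=\cosh^{-2}\left(\frac{\dist(\tau,z)}2\right),\\
h(\tau,z)&:=-\Theta\log(1-t)=-\frac{y}{\pi(\tau-z)(\tau-\overline z)}.
\end{align*}
Then $h$ is meromorphic in $\tau$, and
\begin{equation}\label{basic}
\Theta t=(1-t)h,\qquad (1-t)|h|^2=\left(\frac t{4\pi v}\right)^2.
\end{equation}
Since $t$ is real, we also have $\partial t/\partial\overline\tau=-2\pi i(1-t)\overline h$. Therefore
\begin{equation}\label{seeds}
ht^s=ht^{s+1}+\frac{\Theta(t^{1+s})}{s+1},\qquad D(ht^s)=st^{1+s}.
\end{equation}

Fix $z$. For $\sigma:=\re(s)>0$, define
$$
K_s(\tau):=\sum_{M\in\Gamma}t(\tau,Mz)^{1+s},\qquad H_s(\tau):=\sum_{M\in\Gamma}h(\tau,Mz)\,t(\tau,Mz)^s.
$$
We have $t(M\tau,z)=t(\tau,M^{-1}z)$, and hence $h(\cdot,z)|_2M=h(\cdot,M^{-1}z)$. So $K_s$ and $H_s$ have weights $0$ and $2$. For the same reason, the term of \eqref{Pdef} indexed by $M$ equals $-\pi(4v)^{-s}(ht^s)(\tau,M^{-1}z)$, which gives
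\begin{equation}\label{HP}
H_s(\tau)=-\frac{(4v)^s}{2\pi}P_{N,s}(\tau,z).
\end{equation}
Let $B(w)$ be the hyperbolic disc of radius $1$ about $w$, and let $\mathcal B:=\bigcup_{M\in\Gamma}B(Mz)$.

\begin{lemma}\label{convergence}
For $\sigma>0$, the series $K_s$ and $H_s$ converge absolutely and locally uniformly on $\HH$ and $\HH\setminus\Gamma z$ respectively, and they may be differentiated termwise. The function $K_s$ is bounded on $\HH$, and $vH_s$ is bounded on $\HH\setminus\mathcal B$, uniformly for $s$ and $z$ in compact sets. Moreover, $\int_YK_s\,d\mu=4\pi/s$.
\end{lemma}

\begin{proof}
In the disc model we find that
$$
\int_\HH t^{1+s}d\mu=8\pi\int_0^1(1-r^2)^{s-1}r\,dr=\frac{4\pi}s,
$$
so the last claim follows by unfolding. Moving either argument of $t$ a distance at most $1$ changes $t$ by a bounded factor. Also, no point lies in more than $\#\{M\in\Gamma:\dist(z,Mz)\le2\}$ of the discs $B(Mz)$. Hence
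$$
K_\sigma(\tau)\ll\sum_{M\in\Gamma}\int_{B(Mz)}t(\tau,w)^{1+\sigma}d\mu(w)\ll\frac{4\pi}\sigma,
$$
and the convergence is locally uniform. By \eqref{basic}, we have $v|h|\ll t$ when $\dist(\tau,z)\ge1$, which gives the claims for $H_s$. Finally, let $\tau$ range over a compact set. The derivatives of $\log t(\tau,w)$ are bounded uniformly in $w$, because $|\tau-\overline w|\ge v$, and so are those of $\log h(\tau,w)$ when $w$ stays away from that set. The differentiated series therefore have the same majorants.
\end{proof}

Summing \eqref{seeds} over $\Gamma$ gives the two identities on which the proof rests:
\begin{equation}\label{key}
H_s=H_{s+1}+\frac{\Theta K_s}{s+1},\qquad DH_s=sK_s.
\end{equation}

\subsection{The continuation to \texorpdfstring{$s=0$}{s=0}}

We use two standard facts about $L^2(Y):=L^2(Y,\mu)$. In both, $\Delta_0$ acts on distributions.
\begin{enumerate}[leftmargin=*,label={\rm(\alph*)}]
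\item On the domain $\{\phi\in L^2(Y):\Delta_0\phi\in L^2(Y)\}$, the operator $\Delta_0$ is self-adjoint, the smooth functions of compact support on $Y$ form a core, and $\langle\Delta_0\phi,\phi\rangle=\mathcal E(\phi):=\int_Y|\nabla\phi|^2du\,dv$, where $\nabla=(\partial_u,\partial_v)$ (see \cite[\S3]{Roelcke}).
\item If $\phi,\Delta_0\phi,\dots,\Delta_0^{k+1}\phi\in L^2(Y)$, then $\phi\in C^k(\HH)$, and its $C^k$-norm on a given compact set is $\ll\sum_{l\le k+1}\|\Delta_0^l\phi\|$ (see \cite[\S\S5.6.3, 6.3.1]{Evans}).
\end{enumerate}
Let $L^2_0(Y)$ be the orthogonal complement of the constants. The next lemma is also well known, but its proof is short and we include it.

\begin{lemma}\label{gap}
There is a $\delta>0$ such that $\Delta_0\ge\delta$ on $L^2_0(Y)$.
\end{lemma}

\begin{proof}
By (a), it suffices to show that $\inf_{C\in\C}\|\phi-C\|^2\ll\mathcal E(\phi)$ for smooth $\phi$ of compact support. The strip $S:=(-1,1)\times(\frac12,\infty)$ contains the standard fundamental domain of $\SL_2(\Z)$ and meets only finitely many of its translates. Let $\phi_0(v)$ be the mean of $\phi$ over $-1<u<1$. The inequalities of Cauchy--Schwarz and Hardy give
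$$
\int_{-1}^1|\phi-\phi_0(v)|^2du\le4\int_{-1}^1|\partial_u\phi|^2du,\qquad
\int_{1/2}^\infty\left|\phi_0(v)-\phi_0(\tfrac12)\right|^2\frac{dv}{v^2}\le4\int_{1/2}^\infty|\phi_0'|^2dv.
$$
Thus $\int_S|\phi-\phi_0(\frac12)|^2d\mu\ll\mathcal E(\phi)$. Apply the same argument to $\phi\circ L$, for $L$ in a set of representatives of $\Gamma_0(N)\backslash\SL_2(\Z)$. It shows that on each $LS$ the function $\phi$ is within $O(\mathcal E(\phi)^{1/2})$ of a constant in $L^2$-norm. The images of the $LS$ form a finite open cover of $Y$, and the constants belonging to two overlapping sets differ by $O(\mathcal E(\phi)^{1/2})$. As $Y$ is connected, the claim follows.
\end{proof}

\begin{lemma}\label{continuation}
The function $K_s^\circ:=K_s-\frac{4\pi}{Vs}$ extends holomorphically to a disc about $s=0$, with values in $C^\infty(\HH)$. We have $\mathcal E(K_0^\circ)<\infty$.
\end{lemma}

\begin{proof}
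By Lemma~\ref{convergence}, the map $s\mapsto K_s^\circ\in L_0^2(Y)$ is holomorphic for $\sigma>0$. Apply $D$ to the first identity in \eqref{key}, use the second, and subtract the mean values. The result is
\begin{equation}\label{recursion}
\big(\Delta_0+s(s+1)\big)K_s^\circ=(s+1)^2K_{s+1}^\circ.
\end{equation}
By Lemma~\ref{gap}, the operator on the left has a bounded inverse on $L^2_0(Y)$, holomorphic in $s$, when $|s(s+1)|<\delta$. So the formula
$$
K_s^\circ=(s+1)^2\big(\Delta_0+s(s+1)\big)^{-1}K_{s+1}^\circ
$$
continues $K_s^\circ$ to a disc about $0$. Its values lie in the domain of $\Delta_0$, so $\mathcal E(K_0^\circ)<\infty$ by (a). By \eqref{recursion}, each $\Delta_0^kK_s^\circ$ is a combination of $K_s^\circ,\dots,K_{s+k}^\circ$ whose coefficients are polynomials in $s$. It is therefore holomorphic with values in $L^2(Y)$, and (b) completes the proof.
\end{proof}

\subsection{The functions \texorpdfstring{$H^*_{N,z}(\tau)$}{H*}}

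Let $m$ be the order of the stabilizer of $z$ in $\Gamma$, and put $y^*:=\max\{y,1/y\}$. Note that $\im(Lz)\le y^*$ for all $L\in\SL_2(\Z)$.

\begin{proposition}\label{Hprop}
The series $H_s$ and $P_{N,s}$ continue analytically to $s=0$, and $H^*_{N,z}=H_0$ is a polar harmonic Maass form of weight $2$. The function $H_0-\frac1{Vv}$ is meromorphic. Its poles are the points of $\Gamma z$, and each is simple with residue $-\frac m{2\pi i}$. For $L\in\SL_2(\Z)$ and $v>y^*$, there is an expansion
\begin{equation}\label{cusps}
(H_0|_2L)(\tau)=\frac1{Vv}+\sum_{k\ge1}c_L(k)\,e\left(\frac{k\tau}N\right).
\end{equation}
\end{proposition}

\begin{proof}
Since $\Theta K_s=\Theta K_s^\circ$, Lemma~\ref{continuation} and \eqref{key} continue $H_s$, and then \eqref{HP} continues $P_{N,s}$. At $s=0$ we obtain
\begin{equation}\label{H0}
H^*_{N,z}=H_0=H_1+\Theta K_0^\circ,\qquad DH_0=\lim_{s\to0}sK_s=\frac{4\pi}V.
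\end{equation}
The first formula shows that $H_0$ has weight $2$. As $ht=h-\Theta t$, it also shows that $H_0-mh(\cdot,w)$ is smooth near each $w\in\Gamma z$. The second formula shows that $\Delta_2H_0=0$ and that $H_0-\frac1{Vv}$ is holomorphic off $\Gamma z$. This proves the claims about the poles.

We also have $D(H_0|_2L)=4\pi/V$. Hence $H_0|_2L-\frac1{Vv}$ is holomorphic for $v>y^*$, and it has period $N$. Let $\Sigma:=[0,N]\times[3y^*,\infty)$. The set $L\Sigma$ misses $\mathcal B$ and is covered by finitely many fundamental domains for $\Gamma$. Since $vH_1$ is bounded there, \eqref{H0} gives
$$
\int_\Sigma\big|H_0|_2L\big|^2du\,dv=\int_{L\Sigma}v^2|H_0|^2d\mu\ll V+\mathcal E(K_0^\circ)<\infty.
$$
The function $1/v$ is also square integrable on $\Sigma$ with respect to $du\,dv$, whereas $e(k\tau/N)$ is not for $k\le0$. Parseval's identity now yields \eqref{cusps}.
\end{proof}

\section{The \texorpdfstring{$j_{N,n}(z)$}{jNn(z)} and the proof of Theorem~\ref{main}}\label{coefficients}

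\subsection{The \texorpdfstring{$j_{N,n}(z)$}{jNn(z)} as Fourier coefficients}

A coset $M\in\Gamma_\infty\backslash\Gamma$ is determined by its bottom row $\pm(c,d)$, which can be any coprime pair with $N\mid c$. Put $y_M:=\im(Mz)=y/|cz+d|^2$. Counting points of the lattice $\Z z+\Z$ in a disc gives
\begin{equation}\label{count}
\#\{M\in\Gamma_\infty\backslash\Gamma:\ y_M\ge y/X\}\ll_zX\qquad(X\ge1).
\end{equation}
In particular, $\sum_My_M^\alpha$ converges for $\alpha>1$.

\begin{proposition}\label{jprop}
The series $j_{N,n,s}(z)$ continues analytically to $s=0$, and for $v>y^*$ we have
$$
j_{N,n}(z)=\int_0^1H_0(\tau)e(-n\tau)\,du.
$$
\end{proposition}

\begin{proof}
Fix $v>y^*$. For $\sigma>0$, unfolding the translations in $H_s$ and rewriting \eqref{jdef} gives
\begin{align*}
a(s):=\int_0^1H_s(\tau)e(-n\tau)\,du&=\sum_{M\in\Gamma_\infty\backslash\Gamma}e(-n\re(Mz))\,y_M^{1+s}A_s(y_M),\\
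j_{N,n,s}(z)&=\sum_{M\in\Gamma_\infty\backslash\Gamma}e(-n\re(Mz))\,y_M^{1+s}C_s(y_M),
\end{align*}
where
$$
A_s(r):=-\frac1\pi\int_\R\left(\frac{4v}{|\tau+ir|^2}\right)^s\frac{e(-n\tau)}{\tau^2+r^2}\,du,\qquad
C_s(r):=2\pi\sqrt n\,\frac{I_{s+\frac12}(2\pi nr)}{r^{s+\frac12}}.
$$
For $|s|<\frac14$ and $0\le r\le y^*$, both functions are holomorphic in $s$ and have bounded derivative in $r$. Indeed, the integrand and its $r$-derivative are $O((1+|u|)^{-3/2})$, and the power series of $I_\nu$ shows that $C_s(r)$ is entire in both variables.

For $s=0$, close the line of integration downwards. The residues at $\tau=\pm ir$, together with the formula $I_{1/2}(w)=\sqrt{2/(\pi w)}\sinh w$, show that
\begin{equation}\label{match}
A_0(r)=\frac{2\sinh(2\pi nr)}r=C_0(r).
\end{equation}
In particular $A_0(0)=4\pi n\ne0$, so $\kappa(s):=C_s(0)/A_s(0)$ is holomorphic near $0$ and $\kappa(0)=1$. By the choice of $\kappa$, we have $C_s(r)-\kappa(s)A_s(r)=O(r)$ uniformly for small $s$. Hence the terms on the right of
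\begin{equation}\label{compare}
j_{N,n,s}(z)-\kappa(s)a(s)=\sum_{M\in\Gamma_\infty\backslash\Gamma}e(-n\re(Mz))\,y_M^{1+s}\big(C_s(y_M)-\kappa(s)A_s(y_M)\big)
\end{equation}
are $O(y_M^{7/4})$, and their sum is holomorphic near $s=0$. So is $a(s)$, by Lemma~\ref{continuation} and \eqref{key}. This continues $j_{N,n,s}(z)$. At $s=0$ every term on the right vanishes by \eqref{match}, and therefore $j_{N,n}(z)=a(0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
The opening assertions are contained in Proposition~\ref{Hprop}.

\smallskip\noindent
(1) Take $L=1$ in \eqref{cusps}. Since $H_0$ has period $1$, only the terms $e(n\tau)$ with $n\in\N$ occur, and Proposition~\ref{jprop} identifies their coefficients.

\smallskip\noindent
(2) Let $\mathcal U$ be the set of integer matrices $\begin{psmallmatrix}a&b\\0&d\end{psmallmatrix}$ with $ad=n$ and $0\le b<d$, so that $F|T(n)=\sum_{U\in\mathcal U}F\circ U$. Let $\mathcal M$ be the set of integer matrices of determinant $n$, up to sign, whose lower left entry is divisible by $N$. As $\gcd(n,N)=1$, the Hermite normal form gives $\mathcal M=\bigsqcup_{U\in\mathcal U}\Gamma U$. So if $M$ runs through fixed representatives of $\Gamma_\infty\backslash\Gamma$, then the products $MU$ represent each class of $\Gamma_\infty\backslash\mathcal M$ once.

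The same is true of the products $UM$. Indeed, given $W\in\mathcal M$, let $d$ be the greatest common divisor of its bottom row. Then $d\mid n$, so $d$ is prime to $N$, and that row is $d$ times the bottom row of a unique $M$. Thus $WM^{-1}$ has bottom row $\pm(0,d)$, and it lies in $\Gamma_\infty U$ for a unique $U$. For $\sigma>0$ it follows that
$$
(j_{N,1,s}|T(n))(z)=\sum_M\sum_{ad=n}\sum_{b=0}^{d-1}f_s\left(\frac{a\,Mz+b}d\right)=\sum_Mf_s(n\,Mz)=j_{N,n,s}(z),
$$
because $\sum_be(-b/d)=0$ for $d>1$. Now let $s\to0$.

\smallskip\noindent
(3) For $M=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\Gamma_0(N)$, we have $n\,Mz=M'(nz)$ with $M':=\begin{psmallmatrix}a&nb\\c/n&d\end{psmallmatrix}\in\Gamma_0(N/n)$. The map $(c,d)\mapsto(c/n,d)$ on bottom rows is injective. Its image consists of the coprime pairs $(c',d)$ with $\frac Nn\mid c'$ and $\gcd(d,n)=1$. Under our hypothesis the last condition is automatic, since every prime factor of $n$ divides $c'$. Hence $j_{N,n,s}(z)=j_{N/n,1,s}(nz)$, and we let $s\to0$.

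\smallskip\noindent
(4) If the bottom row of $M$ lies in $S_\lambda$, then $Mz\equiv(r_z(c,d)+iy)/\lambda\pmod\Z$. So the main term is $\sum_{y_M\ge y/n}e(-n\,Mz)$, where $M$ runs through $\Gamma_\infty\backslash\Gamma$.

The term $\frac1{Vv}$ contributes nothing to $\int_0^1H_0(\tau)e(-n\tau)\,du$ at any height. We may therefore use the residue theorem to lower the line in Proposition~\ref{jprop} to any height $v$ different from all the $y_M$. Each pole modulo $\Z$ has residue $-\frac m{2\pi i}$ and arises from exactly $m$ cosets. Hence
\begin{equation}\label{cauchy}
j_{N,n}(z)=\sum_{y_M>v}e(-n\,Mz)+\int_0^1H_0(\tau)e(-n\tau)\,du.
\end{equation}
Let $\frac y{2n}<v<\frac yn$. Below height $y/n$ we have $|e(-n\tau)|\le e^{2\pi y}$. By \eqref{count}, the sum in \eqref{cauchy} thus differs from the main term by $O_z(n)$. It remains to choose $v$ in this range with $\int_0^1|H_0|\,du\ll_zn$.

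The function $v|H_0|$ is $\Gamma$-invariant, and by \eqref{cusps} it tends to $1/V$ at every cusp. So it is bounded off $\mathcal B$. Since the poles are simple, its integral over $B(Mz)$ is finite, and this integral does not depend on $M$. The box $R:=[0,1]\times[\frac y{2n},\frac yn]$ has hyperbolic area $n/y$. If $B(Mz)$ meets $R$, then $y_M\ge\frac y{6n}$ and $\re(Mz)=O_z(1)$, so by \eqref{count} there are $O_z(n)$ such discs. Consequently
$$
\int_{y/(2n)}^{y/n}\left(\int_0^1|H_0|\,du\right)\frac{dv}v=\int_Rv|H_0|\,d\mu\ll_zn.
$$
The measure $dv/v$ has mass $\log2$ on this interval, and only finitely many heights in it are excluded. So a suitable $v$ exists.
\end{proof}

\section{Proof of Proposition~\ref{sharp}}\label{necessity}

We need the behavior of $j_{N,n}$ at the cusps. It is well known from Fourier expansions, but the maximum principle gives it directly.

\begin{lemma}\label{growth}
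The function $j_{N,n}$ is harmonic. For $L\in\SL_2(\Z)$, let $\delta_L:=1$ if $L\in\Gamma_0(N)$ and $\delta_L:=0$ otherwise. Then $j_{N,n}(Lz)-\delta_Le(-nz)$ is bounded for $y\ge1$.
\end{lemma}

\begin{proof}
Let $z$ range over a compact set, and use one height $v\ge3y^*$ for all these $z$ in \eqref{compare}. Our bounds for $a(s)$ and for the series in \eqref{compare} depend on $z$ only through Lemma~\ref{convergence} and \eqref{count}, both of which are uniform on compact sets. Hence $j_{N,n,s}(z)$ is uniformly bounded on a fixed disc about $s=0$, and so $j_{N,n,s}\to j_{N,n}$ locally uniformly as $s\to0$. Bessel's equation gives $\Delta_0f_s=-s(s+1)f_s$. For $s>0$, the series $j_{N,n,s}$ satisfies the same equation, so its limit is harmonic.

For small $s>0$, put $g_s(z):=j_{N,n,s}(Lz)-\delta_Lf_s(nz)$. This function has period $N$, and it is the sum of $f_s(n\,Mz)$ over those $M\in\Gamma_\infty\backslash\Gamma L$ with $c\ne0$. For $y\ge1$ we therefore have
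$$
g_s(z)\ll\sum_{c\ge1}\sum_{d\in\Z}\frac{y^{1+s}}{|cz+d|^{2+2s}}\ll_sy^{-s}.
$$
Since $y^2(\partial_x^2+\partial_y^2)g_s=s(s+1)g_s$, the real and imaginary parts of $g_s$ have no positive local maximum and no negative local minimum. Thus $\sup_{y\ge1}|g_s|\le2\max_{y=1}|g_s|$. The right side stays bounded as $s\to0$, and $f_0(nz)=e(-nz)+O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $p$ be a prime which divides $n$ but not $N/n$, and let $z$ tend vertically to $\rho:=p/N$. The reduced denominator of $\rho$ is $N/p$, so $\rho$ is not $\Gamma_0(N)$-equivalent to $i\infty$. By Lemma~\ref{growth}, $j_{N,n}(z)$ stays bounded. The reduced denominator of $n\rho$ is $N/n$, so $n\rho$ is $\Gamma_0(N/n)$-equivalent to $i\infty$. By the same lemma, $|j_{N/n,1}(nz)|\to\infty$.
\end{proof}

\end{document}
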